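\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{coro}[defn]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathrm{R}}
\newcommand{\e}{\varepsilon}

\title[Ricci expanders via the maximum principle]{Ricci expanders out of positively curved cones via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Deruelle's theorem that a cone over a simply connected compact manifold with curvature operator at least one is the asymptotic cone of exactly one gradient Ricci expander with nonnegative curvature operator. The expander is obtained by flowing a cone with slowly varying link, and the flow is controlled by a single explicit barrier. Uniqueness follows by comparing potential functions along the harmonic map heat flow.
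\end{abstract}
\maketitle

\section{Introduction}

Let $(X,g_X)$ be a closed connected Riemannian manifold of dimension $n-1\geq 2$, and let $C(X)$ be the cone over $X$ with the metric $g_C:=dr^2+r^2g_X$. The cone is invariant under dilations, so one expects a Ricci flow that removes its tip to be self-similar. Such flows are generated by expanding gradient Ricci solitons, or \emph{expanders}. These are triples $(M^n,g,\nabla f)$, with $(M,g)$ complete and connected, such that
\begin{equation}\label{eq-sol}
\nabla^2f=\Ric(g)+\frac g2 .
\end{equation}
We use the notion of asymptotic cone of \cite{Der16}.

\begin{defn}\label{def-ac}
An expander is asymptotic to $(C(X),g_C,r\partial_r/2)$ if there is a diffeomorphism $\phi$ from the complement of a compact subset of $M$ onto a region $\{r>r_0\}$ of the cone such that $f\circ\phi^{-1}=r^2/4$ and, for every $k\geq0$,
$$|\nabla^{g_C,k}(\phi_*g-g_C)|_{g_C}\to0\quad\text{as }r\to+\infty.$$
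\end{defn}

Our purpose is to give a simpler proof of the main result of \cite{Der16}.

\begin{theo}[Deruelle]\label{theo-I}
If $X$ is simply connected and $\Rm(g_X)\geq1$, then there is an expander with nonnegative curvature operator asymptotic to $(C(X),g_C,r\partial_r/2)$. It is unique up to an isometry preserving $\nabla f$. Moreover, $\phi$ can be chosen so that
\begin{equation}\label{eq-rate}
|\nabla^{g_C,k}(\phi_*g-g_C)|_{g_C}=O(r^{-2-k}),\qquad k\geq0.
\end{equation}
\end{theo}

As in \cite{Der16}, the connectedness of the moduli space is a consequence.

\begin{coro}\label{coro-II}
Let $c\in(0,1)$. Each expander of Theorem \ref{theo-I} is joined to the Bryant expander with link $c^2g_{\mathbb S^{n-1}}$ by a path of asymptotically conical expanders which is continuous in the pointed smooth topology. All members of the path, except possibly the first, have positive curvature operator.
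\end{coro}

The corollary applies to every expander with positive curvature operator satisfying \eqref{eq-rate}. Indeed, the link is then a level set of $f$, hence a sphere, and blowing down gives $\Rm(g_X)\geq1$.

The original proof of Theorem \ref{theo-I} is a continuity method. It combines Schauder theory for operators with unbounded drift, the Nash--Moser theorem, a compactness theorem for expanders, a no breather theorem and Chodosh's rigidity of the Bryant expanders. Earlier, Schulze and Simon \cite{SS13} had treated the cones that are already known to be blow-downs of smooth manifolds with bounded nonnegative curvature operator. Two recent papers contain other proofs, in more general settings than ours. Chan, Lavoyer and Lee \cite{CLL26} obtain existence and uniqueness, with convergence to the cone in the distance sense, after proving an $L^\infty$ stability theorem for the Ricci--DeTurck flow. That theorem rests on Gaussian heat kernel bounds and Morrey type estimates. Flower, Lee and Schulze \cite{FLS26} prove uniqueness for nonnegatively curved flows out of singular spaces. They smooth an isometry of the initial spaces, apply the harmonic map heat flow, and compare weighted volumes built from evolving Busemann functions.

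The proof below needs no continuity method in the link, no stability theory, no heat kernel bounds, no pseudolocality and no Harnack inequality. Like \cite{Der16}, it uses the theorem of B\"ohm and Wilking to deform the link to a round sphere. Otherwise it relies on the maximum principle and on the basic facts stated in Appendix \ref{app}. The steps, and their sources, are as follows.

\begin{enumerate}
\item Section \ref{sec-flow} contains the main estimate, Theorem \ref{theo-flow}: an almost conical metric with almost nonnegative curvature operator flows for all time and remains almost an expander. Let $u$ solve the heat equation with initial value close to $r^2/4$. We must control the Ricci curvature, the negative part $\ell$ of the curvature operator, and the tensor $h=\nabla^2u-t\Ric-g/2$. All three are subsolutions of one linear equation, by inequalities of Bamler, Cabezas-Rivas and Wilking \cite{BCW19} and of Deruelle and Lamm \cite{DL17}, which we reprove. We then write down a supersolution of the form $t^{-1}\Psi(u/t)$.

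The tensor $h$ and the function $P$ below come from Deruelle, Schulze and Simon \cite{DSS24} and Chan, Lee and Peachey \cite{CLP24}. There they serve to recognize a soliton once a flow with $|\Rm|\leq C/t$ is available. The point here is that they also \emph{produce} this curvature bound. To our knowledge, this use and the barrier are new.

\item In Section \ref{sec-exi} we close up the tip of the cone by letting the link vary slowly in $\log r$ until it becomes the unit sphere. This device is familiar from \cite{CN13}. Theorem \ref{theo-flow} applies, and the metrics at time $1$ converge to the required gradient expander.

\item Section \ref{sec-uni} proves uniqueness. The outline is that of \cite{FLS26}: by an estimate going back to Bamler and Brendle \cite{BB15}, the harmonic map heat flow yields a surjective $1$-Lipschitz map between the two flows. In our setting the initial map is explicit. We also replace the comparison of weighted volumes by one application of the strong maximum principle to the soliton potentials.
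\end{enumerate}

\section{Ricci flow of almost conical metrics}\label{sec-flow}

\subsection{Notations and statement}
Throughout, $n\geq3$. We view $\Rm$ as a symmetric operator on $\Lambda^2TM$, equal to the identity $I$ on the unit sphere, and we write $\R$ for the scalar curvature. Let
$$\ell:=\max\{0,-\lambda_{\min}(\Rm)\}.$$
The operator $\Rm+\ell I$ is nonnegative with trace $(\R+n(n-1)\ell)/2$, so $|\Rm|\leq C(n)(|\Ric|+\ell)$. A complete manifold has \emph{bounded geometry} if its injectivity radius is positive and $\nabla^k\Rm$ is bounded for each $k\geq0$. Along a Ricci flow we set $\Box:=\partial_t-\Delta_{g(t)}$.

\begin{theo}\label{theo-flow}
For every $K>0$ there are $\e_0>0$ and $C$, depending only on $n$ and $K$, with the following property. Let $(M^n,g_0)$ have bounded geometry. Let $u_0$ be a smooth function with $\inf u_0>0$ and with $\nabla^ku_0$ bounded for each $k\geq2$. Assume that, for some $\e\in(0,\e_0]$,
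\begin{equation}\label{eq-hyp}
|\nabla u_0|^2\leq u_0,\qquad \sqrt n\,|\Ric(g_0)|+\frac{\ell(g_0)}{\e}\leq\frac K{u_0},\qquad \Big|\nabla^2u_0-\frac{g_0}2\Big|\leq K\e .
\end{equation}
Then the Ricci flow $g(t)$ starting at $g_0$ exists for all $t\geq0$. If $u$ is the solution of $\Box u=0$, $u(0)=u_0$, of polynomial growth, then
\begin{equation}\label{eq-concl}
|\Rm|+\frac\ell\e\leq\frac C{u_0+t},\qquad \Big|\nabla^2u-t\Ric-\frac g2\Big|\leq C\e,\qquad 0\leq\partial_tu\leq C .
\end{equation}
\end{theo}

\subsection{Subsolutions}
For a continuous function $w$, the inequality $\Box w\leq A$ is understood in the barrier sense. That is, $w$ is touched from below at the point in question by a smooth function that satisfies the inequality at that point. Such inequalities can be added. Put $c_n:=2n(n-1)$ and
$$V:=\R+c_n\ell,\qquad\text{so that}\qquad 0\leq V\leq\sqrt n\,|\Ric|+c_n\ell .$$

\begin{lemma}[\cite{DL17}, \cite{BCW19}]\label{lem-sub}
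Along a Ricci flow, the inequality $\Box w\leq Vw$ holds for $w=\ell$, and for $w=|h|$ whenever $h$ solves the Lichnerowicz heat equation $\partial_th=\Delta_Lh$.
\end{lemma}

\begin{proof}
At a zero of $w$, the zero function is a barrier. So assume $w>0$.

Diagonalize $h$, with eigenvalues $h_i$, and let $K_{ij}$ be the sectional curvatures in this basis. Then $\Box|h|^2=-2|\nabla h|^2+4\sum_{i\neq j}K_{ij}h_ih_j$. We have $2|h_ih_j|\leq|h|^2$ for $i\ne j$, and $|K_{ij}|\leq K_{ij}+2\ell$. Hence Kato's inequality gives $\Box|h|\leq V|h|$.

Next, let $S:=\Rm+\ell I\geq0$ and let $\omega$ be a unit vector in $\ker S$. Extend $\omega$ by radial parallel transport in space and by the Uhlenbeck connection in time. Then $-\langle\Rm\omega,\omega\rangle$ touches $\ell$ from below. By Lemma \ref{lem-evo},
$$\Rm^2+\Rm^\#=S^2+S^\#-2\ell\,\Ric(S)\wedge\id+(n-1)\ell^2I\geq-2\ell\,\Ric(S)\wedge\id,$$
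and therefore $\Box\ell\leq4\ell\,\langle(\Ric(S)\wedge\id)\omega,\omega\rangle$.

Choose an orthonormal basis in which $\omega=\sum_ka_ke_{2k-1}\wedge e_{2k}$, so that $\sum a_k^2=1$. Set $\mu_{2k-1}=\mu_{2k}:=a_k^2$, and $\mu_n:=0$ if $n$ is odd. Then
$$2\langle(\Ric(S)\wedge\id)\omega,\omega\rangle=\sum_i\mu_i\Ric(S)_{ii}=\tr(SB),\qquad B(e_i\wedge e_j):=(\mu_i+\mu_j)\,e_i\wedge e_j .$$
We claim that $B\leq I+\omega\otimes\omega$. Indeed, $\mu_i+\mu_j\leq1$ unless $\{i,j\}=\{2k-1,2k\}$. On the remaining components, for $\xi=\sum_kx_ke_{2k-1}\wedge e_{2k}$,
$$\langle B\xi,\xi\rangle=2\sum_k(a_kx_k)^2\leq\Big(\sum_k|a_kx_k|\Big)^2+\Big(\sum_ka_kx_k\Big)^2\leq|\xi|^2+\langle\omega,\xi\rangle^2 .$$
Since $S\geq0$ and $S\omega=0$, we get $\tr(SB)\leq\tr S$. Thus $\Box\ell\leq2\ell\tr S\leq V\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-flow}}
Let $[0,T_{\max})$ be the maximal interval on which the flow has locally in time bounded curvature. By linear theory, $u$ exists on this interval, and $u$ and its derivatives have polynomial growth in space. Define
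$$h:=\nabla^2u-t\Ric-\frac g2,\qquad P:=|\nabla u|^2+t^2\R+\frac n2t-u .$$
By Lemma \ref{lem-evo}, both $\Ric$ and $h$ solve the Lichnerowicz heat equation. The same lemma gives $\Box(|\nabla u|^2-u)\leq0$ and
\begin{equation}\label{eq-P}
\Box P=-2|\nabla^2u|^2+2\Big|t\Ric+\frac g2\Big|^2\leq2|h|\,\big(2t|\Ric|+\sqrt n\big).
\end{equation}
By the maximum principle (Lemma \ref{lem-max}), $u\geq\inf u_0>0$ and $|\nabla u|^2\leq u$, and $|h|$ is bounded on compact time intervals. Set
$$m(t):=c_nt\sup_M\ell+2\sup_M|h|\,\Big(2t\sup_M|\Ric|+\sqrt n\Big),$$
where the suprema are taken at time $t$.

\begin{claim}\label{claim}
There is $C=C(n,K)$ such that, if $\e\leq1/c_n$, $T<T_{\max}$ and $m\leq1/8$ on $[0,T]$, then on $M\times[0,T]$,
\begin{equation}\label{eq-claim}
\sqrt n\,|\Ric|+\frac\ell\e\leq\frac C{u+t},\qquad|h|\leq C\e .
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim}]
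Let $\Lambda:=K+4$. Fix a smooth function $\psi:[0,\infty)\to(0,1/8]$ with $\psi(s)=K/(s-\Lambda)$ for $s\geq9\Lambda$. In that range,
$$-\psi-s\psi'-s|\psi''|=\frac{K}{(s-\Lambda)^2}\Big(\Lambda-\frac{2s}{s-\Lambda}\Big)\geq\psi^2 .$$
Hence there is $D=D(K)>0$ such that
\begin{equation}\label{eq-psi}
-\psi-s\psi'-s|\psi''|\geq\psi^2-\frac D8e^{-s}\qquad\text{for all }s\geq0 .
\end{equation}
The barrier is
$$W:=E+Z,\qquad E:=\frac Dt\,e^{-u/t},\qquad Z:=\frac1t\,\psi\Big(\frac ut\Big).$$
It satisfies $W\leq C(K)/(u+t)$, and it extends continuously to $t=0$ with value $K/u_0$.

Since $P(0)\leq0$, inequality \eqref{eq-P} and the bound on $m$ give $P\leq t/8$. We also have $c_nt\ell\leq1/8$. Using $\Box u=0$ and $n\geq3$, we find
$$(\Box-V)E=\Big(\frac{u-|\nabla u|^2}{t^2}-\frac1t-V\Big)E=\Big(\frac n2-1-\frac Pt-c_nt\ell\Big)\frac Et\geq\frac E{4t}.$$
Next, put $s=u/t$. The inequalities $|\nabla u|^2\leq u$ and \eqref{eq-psi} give
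$$\Box Z=\frac1{t^2}\Big(-\psi-s\psi'-\frac{|\nabla u|^2}t\psi''\Big)\geq Z^2-\frac E{8t}.$$
Adding these, and using $Z\leq1/(8t)$, we obtain
\begin{equation}\label{eq-W}
(\Box-V)W\geq\frac E{8t}+Z^2-VZ\geq(W-V)Z .
\end{equation}

Let $w:=\sqrt n\,|\Ric|+\ell/\e$. Then $V\leq w$, and $\Box w\leq Vw$ by Lemma \ref{lem-sub}. So \eqref{eq-W} yields
$$\Box(w-W)\leq V(w-W)+(V-W)Z\leq(V+Z)(w-W).$$
The coefficient $V+Z$ is bounded on $M\times[0,T]$, and $w\leq W$ at $t=0$ by \eqref{eq-hyp}. Therefore $w\leq W$, which is the first estimate.

In particular $V\leq W$. Then \eqref{eq-W} gives $(\Box-V)W\geq0$, and so
$$(\Box-V)(1+tW)\geq W-V\geq0 .$$
By Lemma \ref{lem-sub}, \eqref{eq-hyp} and the maximum principle, $|h|\leq K\e(1+tW)\leq C\e$.
\end{proof}

The estimates \eqref{eq-claim} imply $m\leq C(n,K)\e$. Choose $\e_0$ so small that they imply $m\leq1/16$, and that $m(0)\leq1/16$. Let $T$ be the supremum of the times up to which $m\leq1/8$, and suppose that $T<T_{\max}$. By continuity \eqref{eq-claim} holds at time $T$, so $m(T)\leq1/16$. By Lemma \ref{lem-sub} and the maximum principle, the three suprema in $m$ grow at most exponentially just after $T$. Hence $m\leq1/8$ slightly beyond $T$, a contradiction.

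So \eqref{eq-claim} holds on $[0,T_{\max})$. It gives $|\Rm|\leq C/\inf u_0$, whence $T_{\max}=\infty$. Finally,
\begin{equation}\label{eq-ut}
\partial_tu=\Delta u=\frac n2+t\R+\tr h,
\end{equation}
where $-C\e\leq t\R\leq C$ and $|\tr h|\leq C\e$. After decreasing $\e_0$, we have $0\leq\partial_tu\leq C$. In particular $u\geq u_0$, and \eqref{eq-concl} follows. \qed

\section{Existence of the expander}\label{sec-exi}

In this section, $X$ is simply connected and $\Rm(g_X)\geq1$.

\subsection{Cones with slowly varying link}\label{sec-app}
The normalized Ricci flow of a closed manifold with positive curvature operator preserves this condition and converges smoothly to a metric of constant curvature. This is due to Hamilton for surfaces \cite{Ham88}, and to B\"ohm and Wilking in general \cite{BW08}.

Start this flow at $g_X$, follow it for a long time, and then move linearly to its limit. This gives a path of metrics with $\Rm>0$ from $g_X$ to a round metric, and it identifies $X$ with $\mathbb S^{n-1}$. Multiply the path by a small constant, so that $\Rm>1$ along it. Join its ends by homotheties to $g_X$ and to the unit sphere. After reparametrizing, we have a smooth family $(\gamma_s)_{s\in\mathbb R}$ with
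$$\gamma_s=g_{\mathbb S^{n-1}}\ \ (s\leq-2),\qquad\Rm(\gamma_s)>1\ \ (-2<s<-1),\qquad\gamma_s=g_X\ \ (s\geq-1).$$
For $\e\in(0,1)$, let $r_\e:=e^{-2/\e}$ and define on $\mathbb R^n$
$$g_\e:=dr^2+r^2\gamma_{\e\log r},\qquad u_{0,\e}:=\frac{r^2+r_\e^2}4 .$$
The metric $g_\e$ is Euclidean on $\{r\leq r_\e\}$ and equals $g_C$ on $\{r\geq1/2\}$. So it has bounded geometry, and $\nabla^ku_{0,\e}$ is bounded for $k\geq2$.

\begin{lemma}\label{lem-app}
The pair $(g_\e,u_{0,\e})$ satisfies \eqref{eq-hyp} with a constant $K$ independent of $\e$.
\end{lemma}

\begin{proof}
First, $|\nabla u_{0,\e}|^2=r^2/4\leq u_{0,\e}$. Next, dilate the annulus $\{\rho/2<r<2\rho\}$ to $\{1/2<r<2\}$. The metric $\rho^{-2}g_\e$ becomes $dr^2+r^2\gamma_{s+\e\log r}$, with $s=\e\log\rho$. This is $O(\e)$-close in $C^2$ to the cone $dr^2+r^2\gamma_s$, uniformly in $s$.

On that cone, the Hessian of $r^2/4$ is half the metric. Its curvature operator vanishes on $\partial_r\wedge TX$ and equals $r^{-2}(\Rm(\gamma_s)-I)\geq0$ on $\Lambda^2TX$. Hence
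$$r^2|\Rm(g_\e)|\leq C,\qquad r^2\ell(g_\e)\leq C\e,\qquad|\nabla^2u_{0,\e}-g_\e/2|\leq C\e .$$
To conclude, note that $u_{0,\e}\leq r^2/2$ wherever $g_\e$ is not flat.
\end{proof}

\subsection{Convergence to an expander}\label{sec-lim}

\begin{prop}\label{prop-exi}
There is an expander with $\Rm\geq0$ that satisfies Definition \ref{def-ac} and \eqref{eq-rate}.
\end{prop}

\begin{proof}
Let $g_\e(t)$ and $u_\e(t)$ be given by Theorem \ref{theo-flow}. The constants below do not depend on $\e$. We let $\e\to0$ and pass to subsequences freely.

\emph{The exterior region.} Let $\Omega:=\{r>1\}$. On $\{r>1/2\}$ we have $g_\e(0)=g_C$, and $|\Rm|\leq Cr^{-2}$ at all times. Shi's local estimates give $|\nabla^k\Rm|\leq C_kr^{-2-k}$ on $\Omega\times[0,1]$. Integrating the flow equation, we see that on this set $g_\e(t)$ is uniformly equivalent to $g_C$ and
$$|\nabla^{g_C,k}(g_\e(t)-g_C)|\leq C_kr^{-2-k}.$$
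So $g_\e(t)$ converges smoothly on $\Omega\times[0,1]$ to a flow $\bar g(t)$. By \eqref{eq-ut}, the functions $f_\e:=u_\e(1)-n/2$ converge on $\Omega$ to $\bar f:=r^2/4+\int_0^1t\,\R_{\bar g(t)}\,dt$. Thus
\begin{equation}\label{eq-ext}
|\nabla^{g_C,k}(\bar g(1)-g_C)|+|\nabla^{g_C,k}(\bar f-r^2/4)|\leq C_kr^{-2-k}\quad\text{on }\Omega .
\end{equation}

\emph{The soliton.} Fix $x_0\in\Omega$. By the previous step, the injectivity radius of $g_\e(1)$ at $x_0$ is bounded below. Since $|\Rm|\leq C/t$, all derivatives of the curvature of $g_\e(1)$ are uniformly bounded. Hence $(\mathbb R^n,g_\e(1),x_0)$ converges smoothly to a complete manifold $(M,g)$. Let $\Phi_\e$ be the embeddings, from an exhaustion of $M$ into $\mathbb R^n$, that realize this convergence. Since $\ell\leq C\e$ at time $1$, we have $\Rm(g)\geq0$.

The functions $f_\e$ and their gradients are bounded at $x_0$, and $\nabla^2f_\e=\Ric+g_\e(1)/2+O(\e)$. So $f_\e\circ\Phi_\e$ converges in $C^2_{loc}$ to a solution $f$ of \eqref{eq-sol}. This function is smooth, and it is proper because $\nabla^2f\geq g/2$.

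\emph{The cone at infinity.} Each compact subset of $\Omega$ stays at bounded $g_\e(1)$-distance from $x_0$. So the maps $\Phi_\e^{-1}$ converge on $\Omega$ to a local isometry $\iota:(\Omega,\bar g(1))\to(M,g)$ with $f\circ\iota=\bar f$. It is injective, because two distinct points of $\Omega$ stay a definite $g_\e(1)$-distance apart.

By \eqref{eq-concl}, $|f_\e-r^2/4|\leq C$ on all of $\mathbb R^n$. So if $f(y)$ is large, the points $\Phi_\e(y)$ stay in a compact subset of $\Omega$, and $y\in\iota(\Omega)$. Thus $\iota(\Omega)$ contains $\{f>a\}$ for some $a$, and this set has compact complement.

Finally, \eqref{eq-ext} gives $\nabla^{g_C,k}(2\sqrt{\bar f}-r)=O(r^{-3-k})$. For large $a$, the map $\Theta(r,x):=(2\sqrt{\bar f(r,x)},x)$ is therefore a diffeomorphism from $\{\bar f>a\}$ onto $\{r>2\sqrt a\}$, and $\phi:=\Theta\circ\iota^{-1}$ satisfies $f\circ\phi^{-1}=r^2/4$ and \eqref{eq-rate}.
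\end{proof}

\section{Uniqueness of the expander}\label{sec-uni}

This section proves the following statement, which assumes no rate of convergence to the cone. It is also a consequence of the general theorem of \cite{FLS26}.

\begin{theo}\label{theo-uni}
Let $(M_i,g_i,\nabla f_i)$, $i=1,2$, be expanders with nonnegative sectional curvature that are asymptotic to the same cone. Then there is an isometry $M_1\to M_2$ carrying $\nabla f_1$ to $\nabla f_2$.
\end{theo}

Both manifolds have bounded geometry by Definition \ref{def-ac}. We attach an index $i$ to the objects $v$, $p$, $\varphi_t$, $g(t)$, $u(t)$ of Lemma \ref{lem-sol}, and we put $m_i:=\min v_i=v_i(p_i)$. By symmetry, we may assume that
\begin{equation}\label{eq-order}
m_2\leq m_1 .
\end{equation}

\subsection{Contractions between the two flows}

\begin{lemma}\label{lem-G}
For each $\eta\in(0,1/2)$ there is a smooth proper map $G:M_1\to M_2$ of odd degree, with all $\nabla^kdG$ bounded, such that for some constant $C_\eta$,
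$$G^*g_2\leq g_1,\qquad v_2\circ G\geq(1-\eta)v_1-C_\eta .$$
\end{lemma}

\begin{proof}
Use the coordinates $\phi_i$ on the ends. There, $v_i=r^2/4+\mathrm{const}$. Since $M_2$ is diffeomorphic to $\mathbb R^n$, we can cut off $\phi_2^{-1}$ to get a smooth map $G_0:C(X)\to M_2$ that is constant near the tip and equal to $\phi_2^{-1}$ near infinity. The operator norm $\|dG_0\|$ is bounded and tends to $1$ at infinity.

Let $a:=1-\eta/2$ and $b:=1-\eta/4$. Choose $r_1$ so large that $b^2g_C\leq g_1$ on $\{r\geq r_1\}$. Choose a smooth convex function $\rho\geq0$ that vanishes on $[0,r_1]$, has slope $a$ near infinity, and satisfies
$$\rho'(r)\,\|dG_0\|(\rho(r),x)\leq b\qquad\text{for all }(r,x).$$
To do so, keep the slope small and positive until $\rho$ reaches the region where $a\|dG_0\|\leq b$, and then raise it to $a$.

Define $G(r,x):=G_0(\rho(r),x)$, and extend it by a constant to the rest of $M_1$. By convexity $\rho/r\leq\rho'$, so $G^*g_2\leq b^2g_C\leq g_1$ wherever $dG\neq0$. Near infinity, $G(r,x)=(ar-\mathrm{const},x)$. So the derivatives of $G$ are bounded, $G$ is proper, and every distant point has exactly one preimage, which is regular. The last inequality holds because $a^2>1-\eta$.
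\end{proof}

For a map $F:(M_1,g_1(t))\to(M_2,g_2(t))$, choose at each point orthonormal bases with $dF(e_j)=\sqrt{\lambda_j}\,e_j'$ and $\lambda_1\geq\dots\geq\lambda_n\geq0$. From now on, $\Box$ refers to $g_1(t)$.

\begin{lemma}\label{lem-F}
Let $\tau\in(0,1/2)$. Let $F(\tau):M_1\to M_2$ have all $\nabla^kdF(\tau)$ bounded and satisfy $\lambda_1\leq1$ at time $\tau$. Then the harmonic map heat flow $\partial_tF=\Delta_{g_1(t),g_2(t)}F$ starting at $F(\tau)$ exists on $[\tau,1]$. It satisfies $\lambda_1\leq1$ and
\begin{equation}\label{eq-comp}
\Box(u_2\circ F)\geq\frac12\sum_j(1-\lambda_j)\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
The Lipschitz bound is that of \cite{BB15,FLS26}. Extend $e_1$ as we extended $\omega$ in Lemma \ref{lem-sub}, so that $|dF(e_1)|^2$ touches $\lambda_1$ from below. In the Bochner formula for this function, the Ricci curvature of the domain cancels against the evolution of $e_1$. Let $K_{1j}\geq0$ be the curvature of the plane $e_1'\wedge e_j'$ in the target. We are left with
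$$\Box\lambda_1\leq2\lambda_1\sum_{j\geq2}\lambda_jK_{1j}-2\lambda_1\Ric_{g_2(t)}(e_1',e_1')\leq2\lambda_1\Ric_{g_2(t)}(e_1',e_1')\,(\lambda_1-1).$$
By the maximum principle, $\lambda_1\leq1$ as long as the solution of Proposition \ref{prop-std}(3) exists. Hence it exists on $[\tau,1]$.

By the chain rule and the equation $\partial_tu_2=\Delta u_2$,
$$\Box(u_2\circ F)=(\Delta u_2)\circ F-\tr_{g_1(t)}F^*\nabla^2u_2=\sum_j(1-\lambda_j)\nabla^2u_2(e_j',e_j').$$
Since $\nabla^2u_2\geq g_2(t)/2$, this proves \eqref{eq-comp}.
\end{proof}

\subsection{Proof of Theorem \ref{theo-uni}}
Fix $\eta\in(0,1/2)$, let $G$ be as in Lemma \ref{lem-G}, and choose $\tau\in(0,1/2)$ with $\tau C_\eta\leq\eta$. The map $\varphi_{i,\tau}$ identifies $(g_i(\tau),u_i(\tau))$ with $(\tau g_i,\tau v_i)$. So Lemma \ref{lem-F} applies to $F_\eta(\tau):=\varphi_{2,\tau}^{-1}\circ G\circ\varphi_{1,\tau}$, and the inequality
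\begin{equation}\label{eq-z}
u_2\circ F_\eta\geq(1-\eta)u_1-\eta
\end{equation}
holds at time $\tau$. Both sides grow at most quadratically, and $\Box u_1=0$. By \eqref{eq-comp} and the maximum principle, \eqref{eq-z} holds on $M_1\times[\tau,1]$.

In particular, $F_\eta$ is a proper homotopy. So $F_\eta(1)$ has odd degree and is onto. Pick $x_\eta$ with $F_\eta(x_\eta,1)=p_2$. By \eqref{eq-z} and \eqref{eq-order},
$$(1-\eta)v_1(x_\eta)\leq m_2+\eta\leq m_1+\eta .$$
Therefore $x_\eta\to p_1$ as $\eta\to0$.

By the interior estimates of Proposition \ref{prop-std}(3), a subsequence of $(F_\eta)$ converges smoothly on $M_1\times[3/4,1]$. The limit $F$ satisfies $\lambda_1\leq1$, \eqref{eq-comp} and $F(p_1,1)=p_2$. The function $z:=u_2\circ F-u_1$ then obeys
$$z\geq0,\qquad\Box z\geq\frac12\sum_j(1-\lambda_j)\geq0,\qquad z(p_1,1)=m_2-m_1\leq0 .$$
The strong maximum principle gives $z\equiv0$, and hence $\lambda_j\equiv1$ for all $j$. So $F(1)$ is a local isometry from a complete manifold to a simply connected one. It is therefore an isometry, and $v_2\circ F(1)=v_1$. \qed

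\subsection{Proof of Theorem \ref{theo-I} and Corollary \ref{coro-II}}
Theorem \ref{theo-I} follows from Proposition \ref{prop-exi} and Theorem \ref{theo-uni}.

For the corollary, take the scaling constant in Section \ref{sec-app} so small that the path $\gamma_s$ passes through $c^2g_{\mathbb S^{n-1}}$. For $\sigma\in(-2,-1]$, let $M_\sigma$ be the expander with link $\gamma_\sigma$, pointed at the minimum of its potential. By uniqueness, the link $c^2g_{\mathbb S^{n-1}}$ gives the Bryant expander.

We can construct $M_\sigma$ from the initial segment of the path, reparametrized affinely and made constant near its ends by a fixed cut-off. All the constants of Section \ref{sec-exi} are then uniform in $\sigma$. If $\sigma_j\to\sigma$, the compactness argument of Section \ref{sec-lim} shows that a subsequence of $(M_{\sigma_j})$ converges to an expander with $\Rm\geq0$ and link $\gamma_\sigma$. By uniqueness this limit is $M_\sigma$, so the path is continuous.

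Let $\sigma<-1$. By Hamilton's strong maximum principle \cite{Ham86}, the kernel of $\Rm$ on $M_\sigma$ is a parallel subbundle. Suppose it is nonzero. Blowing down with \eqref{eq-rate} gives, locally on the cone, a nonzero parallel subbundle annihilated by the curvature. Since $\Rm(\gamma_\sigma)>1$, it lies in $\partial_r\wedge TX$. But for independent tangential fields $Y,Y'$, the derivative $\nabla_{Y'}(\partial_r\wedge Y)$ has the nonzero tangential part $r^{-1}Y'\wedge Y$. This contradiction shows that $\Rm>0$. \qed

\appendix
\section{Soliton equations and standard facts}\label{app}

The formulas in the next two lemmas can be found in \cite{CLN06}, \cite{Ham86} and \cite[Lemma 2.1]{BW08}.

\begin{lemma}\label{lem-evo}
Along a Ricci flow, with $D_t$ the Uhlenbeck time derivative,
$$(D_t-\Delta)\Rm=2(\Rm^2+\Rm^\#),\qquad\Box\R=2|\Ric|^2 .$$
If $\Box u=0$, then $\Box|\nabla u|^2=-2|\nabla^2u|^2$, and the tensors $\nabla^2u$, $\Ric$ and $t\Ric+g/2$ solve $\partial_th=\Delta_Lh$.

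An algebraic curvature operator $S$ satisfies $S+S\#I=\Ric(S)\wedge\id$, where $2(A\wedge\id)(x\wedge y)=Ax\wedge y+x\wedge Ay$. If $S\geq0$, then $S^\#\geq0$.
\end{lemma}

\begin{lemma}\label{lem-sol}
Let $(M,g,\nabla f)$ be an expander with $\Ric\geq0$. Then $v:=\Delta f+|\nabla f|^2$ differs from $f$ by a constant. Since $\nabla^2v\geq g/2$, the function $v$ has a unique critical point $p$, it satisfies $v\geq v(p)+d(p,\cdot)^2/4$, and $M$ is diffeomorphic to $\mathbb R^n$.

Let $(\varphi_t)_{t>0}$ be generated by $-\nabla f/t$, with $\varphi_1=\id$. Then $g(t):=t\varphi_t^*g$ is a Ricci flow, and $u(t):=t\,v\circ\varphi_t$ satisfies
$$\partial_tu=(v-|\nabla f|^2)\circ\varphi_t=\Delta_{g(t)}u,\qquad\nabla^2u\geq g(t)/2 .$$
\end{lemma}

\begin{lemma}[Maximum principle]\label{lem-max}
Let $g(t)$, $t\in[a,b]$, be a Ricci flow with bounded geometry, and let $B$ be a constant. Let $w$ be continuous and of polynomial growth, with $w(a)\leq0$. If $\Box w\leq Bw$ wherever $w>0$ and $t>a$, then $w\leq0$.
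\end{lemma}

\begin{proof}
Let $\varrho\geq1$ be smooth and comparable to $1+d(x_0,\cdot)$, with bounded gradient and Hessian. For $N$ and then $A$ large, and any $\delta>0$, the function $w-\delta e^{At}\varrho^N$ is negative initially and near infinity. It cannot have a first zero. Now let $\delta\to0$.
\end{proof}

\begin{prop}\label{prop-std}
\leavevmode
\begin{enumerate}
\item \emph{(Shi \cite{Shi89}; see also \cite[Chapter 3]{MT07}.)} A metric with bounded geometry generates a Ricci flow with bounded geometry on compact time intervals, which continues as long as its curvature stays bounded.

Suppose that $|\Rm|\leq A\rho^{-2}$ on $B_{g(0)}(x,\rho)\times[0,T]$, with $T\leq\rho^2$. Then $|\nabla^k\Rm|(x,t)\leq C(n,k,A)\rho^{-2}t^{-k/2}$. If also $|\nabla^j\Rm|\leq A\rho^{-2-j}$ on this ball at time $0$ for $j\leq k$, then $|\nabla^k\Rm|(x,t)\leq C(n,k,A)\rho^{-2-k}$.

\item \emph{(Cheeger--Gromov compactness \cite{Ham95}.)} Consider a sequence of complete pointed $n$-manifolds, with uniform bounds on each $\nabla^k\Rm$ and a uniform positive lower bound on the injectivity radius at the base point. Then a subsequence converges smoothly to a complete pointed manifold.

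\item \emph{(Local theory of the harmonic map heat flow; see \cite[Appendix A]{BK22}.)} Between two Ricci flows with bounded geometry, a map with all $\nabla^kdF$ bounded generates a short time solution with the same property. The solution continues in this class as long as $|dF|$ stays bounded. Its derivatives at time $t$ are bounded in terms of $\delta>0$ and of bounds for $|dF|$ and for the two geometries on $[t-\delta,t]$.
\end{enumerate}
\end{prop}

The last two assertions of (3) are the usual Bernstein estimates. They follow by induction on $k$ from
$$\Box|\nabla^kdF|^2\leq-2|\nabla^{k+1}dF|^2+C(1+|\nabla^kdF|^2),$$
where $C$ depends on the two geometries, on $|dF|$ and on the derivatives of lower order.

\begin{thebibliography}{BCW19}

\bibitem[BB15]{BB15}
R.~H. Bamler and S.~Brendle.
A comparison principle for solutions to the Ricci flow.
\emph{Math. Res. Lett.}, 22:983--988, 2015.

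\bibitem[BCW19]{BCW19}
R.~H. Bamler, E.~Cabezas-Rivas and B.~Wilking.
The Ricci flow under almost non-negative curvature conditions.
\emph{Invent. Math.}, 217:95--126, 2019.

\bibitem[BK22]{BK22}
R.~H. Bamler and B.~Kleiner.
Uniqueness and stability of Ricci flow through singularities.
\emph{Acta Math.}, 228:1--215, 2022.

\bibitem[BW08]{BW08}
C.~B\"ohm and B.~Wilking.
Manifolds with positive curvature operators are space forms.
\emph{Ann. of Math. (2)}, 167:1079--1097, 2008.

\bibitem[CLL26]{CLL26}
P.-Y. Chan, L.~Lavoyer and M.-C. Lee.
Weak stability of Ricci flow with almost WPIC1 curvature.
arXiv:2611.16910, 2026.

\bibitem[CLP24]{CLP24}
P.-Y. Chan, M.-C. Lee and L.~T. Peachey.
Expanding Ricci solitons coming out of weakly PIC1 metric cones.
arXiv:2404.12755, 2024.

\bibitem[CLN06]{CLN06}
B.~Chow, P.~Lu and L.~Ni.
\emph{Hamilton's Ricci flow}.
Graduate Studies in Mathematics 77, Amer. Math. Soc., 2006.

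\bibitem[CN13]{CN13}
T.~H. Colding and A.~Naber.
Characterization of tangent cones of noncollapsed limits with lower Ricci bounds and applications.
\emph{Geom. Funct. Anal.}, 23:134--148, 2013.

\bibitem[Der16]{Der16}
A.~Deruelle.
Smoothing out positively curved metric cones by Ricci expanders.
\emph{Geom. Funct. Anal.}, 26:188--249, 2016.

\bibitem[DL17]{DL17}
A.~Deruelle and T.~Lamm.
Weak stability of Ricci expanders with positive curvature operator.
\emph{Math. Z.}, 286:951--985, 2017.

\bibitem[DSS24]{DSS24}
A.~Deruelle, F.~Schulze and M.~Simon.
On the Hamilton--Lott conjecture in higher dimensions.
Preprint, 2024.

\bibitem[FLS26]{FLS26}
L.~Flower, M.-C. Lee and F.~Schulze.
Uniqueness of Ricci flows from singular initial data.
arXiv:2611.06814, 2026.

\bibitem[Ham86]{Ham86}
R.~S. Hamilton.
Four-manifolds with positive curvature operator.
\emph{J. Differential Geom.}, 24:153--179, 1986.

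\bibitem[Ham88]{Ham88}
R.~S. Hamilton.
The Ricci flow on surfaces.
\emph{Contemp. Math.}, 71:237--262, 1988.

\bibitem[Ham95]{Ham95}
R.~S. Hamilton.
A compactness property for solutions of the Ricci flow.
\emph{Amer. J. Math.}, 117:545--572, 1995.

\bibitem[MT07]{MT07}
J.~Morgan and G.~Tian.
\emph{Ricci flow and the Poincar\'e conjecture}.
Clay Mathematics Monographs 3, Amer. Math. Soc., 2007.

\bibitem[SS13]{SS13}
F.~Schulze and M.~Simon.
Expanding solitons with non-negative curvature operator coming out of cones.
\emph{Math. Z.}, 275:625--639, 2013.

\bibitem[Shi89]{Shi89}
W.-X. Shi.
Deforming the metric on complete Riemannian manifolds.
\emph{J. Differential Geom.}, 30:223--301, 1989.

\end{thebibliography}

\end{document}
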